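# Hardy spaces for the whole most continuous spectrum of $G/K_\epsilon$

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gindikin, Krötz and Ólafsson realized a multiplicity one part of the most continuous spectrum of a non-compactly causal symmetric space as a Hardy space, and asked how to obtain the other multiplicities. We obtain all of them, as boundary values on further sheets of the analytic continuation. The result is a unitary boundary map from an explicit vector-valued Hardy space onto $L^2(G/H)_{\rm mc}$. It holds for all Oshima–Sekiguchi spaces of simple groups, causal or not.

## 1. Introduction

For a non-compactly causal (NCC) symmetric space $G/H$, the space $L^2(G/H)_{\rm mc}$ is a direct integral of spherical principal series, each of multiplicity $N=|W/W_0|$ [BS2]. The best previous Hardy space realizations known to me are the following.

- [GKO1, Theorem B] treats eight families whose complex crown is a tube domain. Boundary values give a multiplicity one subspace of full spectrum, and the opposite domain gives a second. Here $N=2^{\operatorname{rank}}$, and the authors write that it is "unclear how to obtain the other multiplicities".
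- [GKO2] extends the multiplicity one result to all NCC spaces, using a spectrally defined Hardy space on a subdomain $\Xi_H$ of the crown. It also shows that only a one-dimensional space of $H$-fixed distribution vectors extends holomorphically to $\Xi_H$. The paper [GKO3] studies the same subspace.

We improve these results in three ways.

1. We realize **all $N$ multiplicities**, with an explicit Cauchy–Szegő kernel.
2. We remove causality. For example, the theorem covers the pairs $(\mathfrak{sp}(p+q,\mathbb R),\mathfrak u(p,q))$ and $(\mathfrak e_{8(8)},\mathfrak{so}(8,8))$.
3. For NCC spaces we determine exactly when $L^2(G/H)_{\rm mc}$ is the topological direct sum of our $N$ scalar Hardy spaces.

As in [GKO2], the Hardy norm is defined spectrally and then proved to equal the $L^2$-norm of the boundary value.

The Hecke algebra monodromy of spherical functions, which underlies the proof, is due to Heckman and Opdam [HO, HS]. It was applied to the crown in [KO]. Functional equations for eigenfunctions on $G/K_\epsilon$ go back to [OS]. Our choice of sheets is modelled on Steinberg's basis [St].

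## 2. Definitions and results

### The spaces

Let $\mathfrak g$ be a noncompact simple real Lie algebra, with adjoint groups $G\subset G_{\mathbb C}$. The symbols $\theta,K,\mathfrak a,M,\Sigma,W,m_\alpha,\rho$ have their usual meaning, with $m_{2\alpha}=0$ if $2\alpha\notin\Sigma$. Let $\Sigma^{++}$ be the set of indivisible positive roots, and let $\mathfrak a^+$, $\mathfrak a^*_+$ be the open chambers. Left translation is denoted by $L$. Put
$$\Lambda=\{Y\in\mathfrak a:\alpha(Y)\in\mathbb Z\text{ for all }\alpha\in\Sigma\}.$$

Fix $Y^0\in\Lambda\setminus2\Lambda$, and set
$$\sigma=e^{i\pi\operatorname{ad}Y^0}\theta,\qquad H=(G^\sigma)_0M.$$
The spaces $G/H$ are the non-Riemannian spaces $G/K_\epsilon$ of [OS]. The NCC spaces of [GKO1, GKO2] arise when $Y^0$ is dominant and $\alpha(Y^0)\in\{0,\pm1\}$ for all roots.

Let $X_{\mathbb C}=G_{\mathbb C}/G_{\mathbb C}^\theta$, with base point $o$. Then $G/K=Go$, and $G/H$ finitely covers the orbit $G\exp(\frac{i\pi}2Y^0)o$.

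Let $W_0$ be the Weyl group of $\{\alpha\in\Sigma:\alpha(Y^0)\text{ even}\}$. Put $I=W/W_0$ and $N=|I|$. Each $v\in I$ defines a class $\eta_v=vY^0+2\Lambda$. For $\alpha\in\Sigma^{++}$,
$$s_\alpha v\ne v\iff \alpha\text{ is odd on }\eta_v\text{ and }2\alpha\notin\Sigma.\tag{1}$$
The open sets $\mathcal U_v=K\exp(\mathfrak a^+)vH\cong K/M\times\mathfrak a^+$ are disjoint, and their union has full measure in $G/H$ [OS].

For $u\in I$, let $Y_u$ be the unique element of $\eta_u$ on which every simple root is $0$ or $1$. Put
$$P_u=\operatorname{conv}(WY_u),\qquad \Omega=\{X\in\mathfrak a:|\alpha(X)|<\tfrac\pi2\ \forall\alpha\in\Sigma\},$$
$$\Xi_u=G\exp\big(i(\Omega\cap\tfrac\pi2\operatorname{int}P_u)\big)o.$$
Since $Y_u\neq0$ and $\Sigma$ is irreducible, $0\in\operatorname{int}P_u$. So $\Xi_u$ is an invariant open neighbourhood of $G/K$ in the crown $\Xi=G\exp(i\Omega)o$.

### Boundary operators

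Helgason's inversion formula reads
$$f(y)=\int_{\mathfrak a_+^*}\int_{K/M}h(\nu,k)\,e^{(\rho-i\nu)(A(y,k))}\,dk\,d\mu(\nu),\qquad d\mu=|c(\nu)|^{-2}d\nu.\tag{2}$$
Here $A(y,k)\in\mathfrak a$ is the horospherical coordinate of $k^{-1}y$. We write $\varphi_\nu$ and $c(\nu)$ for the spherical function and the $c$-function with parameter $-i\nu$. Let $\mathcal D$ be the space of $K$-finite $f\in L^2(G/K)$ whose transform $h$ has compact support in $\mathfrak a^*_+$.

Let $\mathbb T=\mathfrak a^++i\mathfrak a$. The map
$$\widetilde X=K_{\mathbb C}/M_{\mathbb C}\times\mathbb T\longrightarrow X_{\mathbb C},\qquad(k,Z)\mapsto k\exp(Z)o,$$
is a local biholomorphism, because $\sinh\alpha(Z)\ne0$ on $\mathbb T$. Each $\varphi_\nu$ and each $f\in\mathcal D$ continues from $K/M\times\mathfrak a^+$ to a holomorphic function on $\widetilde X$ (Lemma 1). We denote the continuation of $f$ by $\tilde f$.

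For every $Y\in\eta_v$, the *sheet* $K/M\times(\mathfrak a^++\frac{i\pi}2Y)$ is a copy of $\mathcal U_v$, with the same map to $X_{\mathbb C}$. We encode combinations of sheets by exponential polynomials. Put
$$e_Y(\nu)=e^{\pi\nu(Y)/2},\qquad \mathcal R=\operatorname{span}\{e_Y:Y\in\tfrac12\Lambda\}.$$
A *family* is a tuple $a=(a_v)_{v\in I}$ of finite sums $a_v=\sum_{Y\in\eta_v}a_{v,Y}e_Y$. Its boundary operator is
$$(b_af)(k\exp(X)vH)=\sum_{Y\in\eta_v}a_{v,Y}\,e^{i\pi\rho(Y)/2}\,\tilde f\big(k,X+\tfrac{i\pi}2Y\big),\qquad X\in\mathfrak a^+.\tag{3}$$

### Basic systems

For $\alpha\in\Sigma^{++}$ put
$$\nu_\alpha=\tfrac12\nu(\alpha^\vee),\qquad x=x_\alpha=e^{\pi\nu_\alpha/2},\qquad p=p_\alpha=i^{m_\alpha},\qquad r=(-1)^{m_{2\alpha}}p.$$
Let $T$ be the unique linear operator on $\mathbb C[x^{\pm1}]$ that commutes with multiplication by $x^2+x^{-2}$ and satisfies
$$\begin{aligned}T1&=1,& T(x^2+p)&=rx^{-2}(x^2+p),\\ T(x+px^{-1})&=x+px^{-1},& Tx&=rx^{-1}.\end{aligned}\tag{4}$$
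For $\alpha$ simple, $Y\in\Lambda$ and $n=\alpha(Y)$, define
$$T_\alpha e_Y=e_{Y-n\alpha^\vee/2}\,T(x^n).$$

A family is *matched* if $a_{s_\alpha v}=T_\alpha a_v$ for all $v$ and all simple $\alpha$. A *basic system* consists of matched families $a^u$, $u\in I$, such that all exponents of $a^u$ lie in $P_u$ and the coefficient of $e_{Y_u}$ in $a^u_v$ is $\delta_{uv}$.

For a basic system, write $b_u=b_{a^u}$, and let $B(\nu)$ be the $N\times N$ matrix with columns $a^u(\nu)$. Finally, let $N_\alpha$ be the number of $v\in I$ such that $\alpha$ is odd on $\eta_v$, and put
$$d_\alpha=\begin{cases}(x^2-p^2x^{-2})^{N_\alpha/2},&2\alpha\notin\Sigma,\\(x+px^{-1})^{N_\alpha},&2\alpha\in\Sigma.\end{cases}$$

**Theorem 1.** *A basic system exists; one is given by (10). Every basic system has the following properties.*

**(a)** $\det B=\prod_{\alpha\in\Sigma^{++}}d_\alpha$. *In particular, $B$ is invertible on $\mathfrak a^*_+$.*

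**(b)** *Let $\mathbf H$ be the space of tuples $f=(f_u)_{u\in I}$ given by (2) with measurable $h=(h_u)$ such that*
$$\|f\|^2:=\int_{\mathfrak a_+^*}\int_{K/M}|B(\nu)h(\nu,k)|^2\,dk\,d\mu(\nu)<\infty.$$
*Then $\mathbf H$ is a Hilbert space, continuously embedded in $\bigoplus_u\mathcal O(\Xi_u)$, on which $G$ acts unitarily by translation. Its reproducing kernel is determined by*
$$\mathcal K(y,go)=\int_{\mathfrak a^*_+}\varphi_\nu(g^{-1}y)\,\big(B(\nu)^*B(\nu)\big)^{-1}d\mu(\nu),\qquad y\in G/K,\ g\in G.$$

**(c)** *For $f\in\mathcal D^N$, the function $\mathbf bf=\sum_ub_uf_u$ extends smoothly to $G/H$. The map $\mathbf b$ extends to a unitary $G$-isomorphism*
$$\mathbf b:\mathbf H\xrightarrow{\ \sim\ }L^2(G/H)_{\rm mc}.$$

**(d)** *If $f\in\mathbf H$ is $K$-finite, then $f_u$ continues holomorphically to the part of $\widetilde X$ where $\operatorname{Im}Z\in\frac\pi2\operatorname{int}P_u$. Moreover, $\mathbf bf$ is still given by (3), with the terms read as the distributional limits $\lim_{\tau\uparrow1}\tilde f_u(k,X+\frac{i\pi}2\tau Y)$.*

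**(e)** *Let $\mathcal H_u\subset\mathbf H$ be the scalar Hardy space of tuples whose other components vanish. Each $\mathbf b\mathcal H_u$ is closed and equivalent to $L^2(G/K)$, so it is multiplicity free of full spectrum. The sum of these $N$ spaces is direct and dense in $L^2(G/H)_{\rm mc}$. It equals $L^2(G/H)_{\rm mc}$ if every root $\alpha$ with $\alpha(Y^0)$ odd satisfies*
$$m_\alpha\text{ is odd when }2\alpha\notin\Sigma,\qquad m_\alpha\not\equiv2\pmod 4\text{ when }2\alpha\in\Sigma.\tag{$*$}$$
*This includes all split $\mathfrak g$.*

**(f)** *Let $a$ be any family such that $b_a\varphi_\nu$ extends real analytically to $G/H$ for all $\nu\in\mathfrak a^*_+$. Then $a=\sum_uR_ua^u$ with unique $R_u\in\mathcal R^W$.*

Thus, up to Fourier multipliers, the $b_u$ account for all such boundary operators.

**Theorem 2.** *Let $G/H$ be NCC, and let $w_u$ be the shortest element of the coset $u$. There is a basic system for which*
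$$(b_uf)(k\exp(X)H)=\zeta_u\sum_{Y\in W_0w_u^{-1}Y_u}e^{i\pi\rho(Y)/2}\,\tilde f\big(k,X+\tfrac{i\pi}2Y\big),\qquad X\in\mathfrak a^+,$$
*with constants $|\zeta_u|=1$. For this system the squared norm of $\mathcal H_u$ is equivalent to $\int e^{\pi\nu(Y_u)}\|h_u(\nu)\|^2d\mu$. One has*
$$L^2(G/H)_{\rm mc}=\bigoplus_{u\in I}\mathbf b\mathcal H_u\quad\text{(topological direct sum)}$$
*if and only if $m_\alpha$ is odd for every root with $\alpha(Y^0)=1$.*

For the trivial coset, $Y_u=Y^0$ and $\Xi_u=\Xi_H$. The sum then has one term, and $b_u$ is the ordinary boundary map of [GKO1, GKO2] up to a constant.

## 3. Quoted results

**(F1) Analysis on $G/K$** [He1, Ch. IV; He2, Chs. III, VI]. With suitable measures, (2) is a unitary equivalence of $\int^\oplus\pi_\nu\,d\mu$ with $L^2(G/K)$. Here $\pi_\nu$ is the unitary spherical principal series on $L^2(K/M)$, which is irreducible by Kostant's theorem. With $\varrho=\frac12m_\alpha+m_{2\alpha}$, put
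$$\gamma^\pm_\alpha(l)=\frac{2^{-l}\,\Gamma(l)}{\Gamma(\frac12(l+\varrho))\,\Gamma(\frac12(l+1\pm\frac12m_\alpha))}.$$
Then $c(\nu)$ is a constant times $\prod_{\alpha\in\Sigma^{++}}\gamma_\alpha^+(-i\nu_\alpha)$. Hence, for some $C$ and $n$,
$$|c(\nu)|^{-1}\le C(1+|\nu|)^n\prod_{\alpha\in\Sigma^{++}}\min(1,\nu_\alpha)\quad\text{on }\mathfrak a^*_+.\tag{5}$$

**(F2) Complex convexity** [GK]. The function $A(\cdot,k)$ extends holomorphically to $\Xi$. For $X\in\Omega$ and $g\in G$, one has $\operatorname{Im}A(g\exp(iX)o,k)\in\operatorname{conv}(WX)$.

**(F3) The radial system** [HS, Part I, Chs. 4–5]. The radial eigenvalue equations of $\varphi_\nu$ are invariant under $W$ and under translation by $i\pi\Lambda$. Their solutions form a local system of rank $|W|$ on $\{Z:\sinh\alpha(Z)\ne0\ \forall\alpha\in\Sigma\}$. For regular real $\nu$, a basis on $\mathbb T$ consists of the series $\Phi_{w\nu}$, $w\in W$, where
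$$\Phi_\nu(Z)=e^{(-i\nu-\rho)(Z)}\sum_{\kappa\in\mathbb N\Sigma^+}\Gamma_\kappa(\nu)e^{-2\kappa(Z)},\qquad\Gamma_0=1.$$
The coefficients are determined by the radial Laplacian, and $\varphi_\nu=\sum_wc(w\nu)\Phi_{w\nu}$.

For $\eta=Y+2\Lambda$, let $\Phi^\eta_\nu$ be this series with $\Gamma_\kappa$ replaced by $(-1)^{\kappa(Y)}\Gamma_\kappa$. Then
$$e^{i\pi\rho(Y)/2}\,\Phi_\nu(Z+\tfrac{i\pi}2Y)=e_Y(\nu)\,\Phi^\eta_\nu(Z).$$
For a function $a$ on $W\nu$, put
$$F^\eta[a]=\sum_{w\in W}c(w\nu)a(w\nu)\Phi^\eta_{w\nu}.$$
These are exactly the solutions on $\mathbb T$ of the system translated by $\frac{i\pi}2Y$. For every family $a$,
$$(b_a\varphi_\nu)(\exp(X)vH)=F^{\eta_v}[a_v](X),\qquad X\in\mathfrak a^+.\tag{6}$$

**(F4) Analysis on $G/H$** [BS1, Thms. 9.1, 11.1; BS2; BS3]. We use the trivial $K$-type. For $\psi\in\mathbb C^I$, the normalized Eisenstein integral $E_\nu(\psi)$ with parameter $-i\nu$ is a $K$-invariant real analytic function on $G/H$. It is linear in $\psi$, and jointly smooth in $\nu\in\mathfrak a^*$ and the point. For regular $\nu$ and $X\in\mathfrak a^+$,
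$$E_\nu(\psi)(\exp(X)vH)=\sum_{w\in W}[C_w(\nu)\psi]_v\,\Phi^{\eta_v}_{w\nu}(X),\qquad C_1(\nu)=\mathrm{Id}.$$
For a suitable invariant measure on $G/H$, the map $\psi\mapsto\int_{\mathfrak a^*_+}E_\nu(\psi(\nu))\,d\nu$ extends to a unitary map of $L^2(\mathfrak a^*_+,d\nu;\mathbb C^I)$ onto $L^2(G/H)^K_{\rm mc}$. Since $M\subset H$, only spherical principal series occur in $L^2(G/H)_{\rm mc}$, so this space is generated by its $K$-fixed vectors.

**(F5) Opdam's function** [Op, Thm. 3.15, Prop. 6.1]. For real $\nu$ there is an analytic function $\mathcal G_\nu$ on $\mathfrak a$ whose $W$-average is $\varphi_\nu$. It satisfies $|\mathcal G_\nu|\le|W|^{1/2}$ and
$$\partial_\xi\mathcal G_\nu+\sum_{\beta>0}\frac{m_\beta\,\beta(\xi)}{1-e^{-2\beta}}(1-s_\beta)\mathcal G_\nu=(\rho-i\nu)(\xi)\,\mathcal G_\nu\qquad(\xi\in\mathfrak a).$$

**Lemma 1.**

(i) *The function $\varphi_\nu$ continues to $\mathbb T$. For $Z$ in a compact subset of $\mathbb T$ and all real $\nu$,*
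$$|\varphi_\nu(Z)|\le C\exp\max_{w\in W}\nu(w\operatorname{Im}Z).$$

(ii) *For every finite set $\vartheta$ of $K$-types there are $D_1,\dots,D_m\in U(\mathfrak g)$ and linear forms $\ell_j(\nu)$ on $L^2(K/M)_\vartheta$, continuous and polynomially bounded in real $\nu$, such that*
$$h=\sum_j\ell_j(\nu)(h)\,\pi_\nu(D_j)1\qquad\text{for all }h\in L^2(K/M)_\vartheta.$$

(iii) *One has $\mathcal D=U(\mathfrak g)\mathcal D^K$. Every $f\in\mathcal D$ continues to $\widetilde X$, and $b_a$ commutes with $U(\mathfrak g)$ on $\bigcup_v\mathcal U_v$.*

*Proof.* (i) By (F5), the vector $\Psi(Z)=(\mathcal G_\nu(wZ))_w$ solves a first order linear system with holomorphic coefficients on the convex set $\mathbb T$, so it continues there. Along $X+it\xi$, the system's matrix is $\operatorname{diag}(\nu(w\xi))$ plus a locally bounded matrix independent of $\nu$. Apply Gronwall's inequality to $|\Psi|^2$.

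(ii) For $D$ in the $\vartheta$-isotypic part of $U(\mathfrak g)$, the vector $\pi_\nu(D)1\in L^2(K/M)_\vartheta$ is polynomial in $\nu$. By irreducibility, these vectors span $L^2(K/M)_\vartheta$ for every real $\nu$. Since the polynomial ring is Noetherian, finitely many $D_j$ suffice for all $\nu$ at once.

They form a polynomial matrix $Q(\nu)$ which is surjective for real $\nu$. Its right inverse $Q^*(QQ^*)^{-1}$ is rational with a denominator that has no real zero. It is therefore polynomially bounded, by the Tarski–Seidenberg theorem [Hö, Appendix A.2].

(iii) The first two claims follow from (i) and (ii). The vector fields of $\mathfrak g$ lift to $\widetilde X$, and on each sheet they restrict to the corresponding vector fields of $\mathcal U_v$. This gives the last claim. ∎

## 4. Crossing a wall

**Lemma 2.**

(i) *$Tx^n$ is a combination of powers $x^j$ with $|j|\le|n|$ and $j\equiv n\pmod2$. If $2\alpha\notin\Sigma$, then $j\equiv-n\pmod4$.*

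(ii) *Suppose that $n>0$, or that $n$ is odd and $2\alpha\notin\Sigma$. Then $Tx^n=\zeta x^{-n}+(\text{terms with }|j|<|n|)$, where $|\zeta|=1$.*

(iii) *One has $(T-1)(T+q)=0$, where $q=(-1)^{m_\alpha+m_{2\alpha}}$ on even powers and $q=(-1)^{m_{2\alpha}}$ on odd powers.*

(iv) *The exponents of $T_\alpha e_Y$ lie on the segment $[Y,s_\alpha Y]$ and in $s_\alpha Y+2\Lambda$.*

*Proof.* From (4),
$$Tx^2=rpx^{-2}+r-p,\qquad Tx^{-2}=x^2+x^{-2}-Tx^2,\qquad Tx^{-1}=p^{-1}x+(1-r/p)x^{-1}.$$
Also $r=p$ if $2\alpha\notin\Sigma$. Now (i) and (ii) follow by induction from
$$Tx^{n\pm2}=(x^2+x^{-2})Tx^n-Tx^{n\mp2}.$$
In the bases $\{1,x^2\}$ and $\{x+px^{-1},x\}$ over $\mathbb C[x^2+x^{-2}]$, the operator $T$ is triangular, with diagonals $(1,-rp)$ and $(1,-r/p)$. This proves (iii). Part (iv) follows from (i), since $\alpha^\vee\in2\Lambda$ when $2\alpha\in\Sigma$. ∎

Fix a regular real $\nu$. The singularities of every translated system lie in the sets $\{\operatorname{Re}\beta=0,\ \operatorname{Im}\beta\in\frac\pi2\mathbb Z\}$, $\beta\in\Sigma^{++}$. For simple $\alpha$, they therefore avoid the convex set
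$$V_\alpha=\{Z:-\tfrac\pi2<\operatorname{Im}\alpha(Z)<0,\ \operatorname{Re}\beta(Z)>0\text{ for }\beta\in\Sigma^{++}\setminus\{\alpha\}\}.$$
Given a solution $F$ on $\mathbb T$, continue it through $V_\alpha$ to $s_\alpha\mathbb T$ and compose with $s_\alpha$. Call the result $\mathcal T_\alpha F$.

**Lemma 3.**

(i) *For every function $a$ on $W\nu$,*
$$\mathcal T_\alpha F^\eta[a]=F^{s_\alpha\eta}[t_1a+t_2\,(a\circ s_\alpha)].$$
*Here $t_1,t_2$ depend only on $x_\alpha$ and the parity of $\alpha$ on $\eta$, and $t_2$ has no zero on $W\nu$. If $a$ is an exponential polynomial with exponents in $\eta$, the function in brackets is $T_\alpha a$.*

(ii) *The product $T_w=T_{\alpha_1}\cdots T_{\alpha_j}$ is the same for all reduced words $w=s_{\alpha_1}\cdots s_{\alpha_j}$.*

*Proof.* (i) *Reduction to rank one.* Write $Z=Z'+\frac z2\alpha^\vee$ with $\alpha(Z')=0$. Translations by $i\pi Y'$, with $Y'\in\Lambda\cap\ker\alpha$, commute with $\mathcal T_\alpha$. For $\nu'\in W\nu$, such a translation multiplies $\Phi^\eta_{\nu'}$ by $e^{\pi\nu'(Y')-i\pi\rho(Y')}$.

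These eigenvalues determine $\nu'|_{\ker\alpha}$. As all points of $W\nu$ have the same length, they determine $\nu'$ up to $s_\alpha$. Hence $\mathcal T_\alpha$ respects the two-dimensional blocks indexed by the pairs $\{\nu',s_\alpha\nu'\}$.

On such a block, $e^{(i\nu'+\rho)(Z')}F(Z)$ is periodic in $\operatorname{Im}Z'$. Fix $\operatorname{Re}Z'$ so that $\operatorname{Re}\beta(Z)>0$ for all $\beta\in\Sigma^{++}\setminus\{\alpha\}$ when $|\operatorname{Re}z|<1$, and average over the periods. This averaging commutes with continuation in $z$.

In the series $\Phi^\eta_{\nu'}$, the average retains the terms with $\kappa\in\mathbb N\alpha$. Put $l=-i\nu'_\alpha$, so that $x=e^{i\pi l/2}$. The recursion for these terms involves only $\alpha$ and $2\alpha$. If $\alpha$ is even on $\eta$, it shows that the average is the series solution $\phi_l(z)=e^{(l-\varrho)z}(1+\cdots)$ of
$$\phi''+\big((m_\alpha+m_{2\alpha})\coth z+m_{2\alpha}\tanh z\big)\phi'=(l^2-\varrho^2)\phi.$$
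If $\alpha$ is odd on $\eta$, then $\coth$ and $\tanh$ are interchanged.

The quotient $c(\nu')/\gamma^+_\alpha(l)$ is $s_\alpha$-invariant. So it suffices to treat
$$\phi=\gamma_\alpha^+(l)a(l)\phi_l+\gamma_\alpha^+(-l)a(-l)\phi_{-l},$$
continued through $-\frac\pi2<\operatorname{Im}z<0$ and then composed with $z\mapsto-z$.

*Rank one.* Each of the two equations has an even solution, holomorphic for $|\operatorname{Im}z|<\frac\pi2$. By the connection formula for Jacobi functions [Ko, §2], it is $\gamma_\alpha^\pm(l)\phi_l+\gamma_\alpha^\pm(-l)\phi_{-l}$, with $+$ in the even case and $-$ in the odd case. Euler's reflection formula gives
$$\frac{\gamma_\alpha^-(l)}{\gamma_\alpha^+(l)}=\frac1\pi\,\Gamma\Big(\frac{1+\frac{m_\alpha}2+l}2\Big)\Gamma\Big(\frac{1+\frac{m_\alpha}2-l}2\Big)\cos\frac\pi2\Big(l-\frac{m_\alpha}2\Big).$$
This is $x+px^{-1}$ times a nonvanishing even function of imaginary $l$. So our operation fixes $a=1$ in the even case and $a=x+px^{-1}$ in the odd case.

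A second solution is $\phi(z)=\chi(z+\frac{i\pi}2)$, where $\chi$ is the even solution of the other equation. Up to a constant, the shift multiplies $a$ by $x$. So this solution has $a=x^2+p$ in the even case and $a=x$ in the odd case. Its continuation satisfies $\phi(-z)=\phi(z-i\pi)$. Hence the operation multiplies this $a$ by $e^{-i\pi(l-\varrho)}=rx^{-2}$.

These are the four relations (4). Any linear map on a block has the form $t_1a+t_2\,(a\circ s_\alpha)$, and so commutes with $s_\alpha$-invariant factors. It therefore agrees with $T_\alpha$ on exponential polynomials.

On $W\nu$ we have $x>0$ and $x\ne1$, so the four functions above do not vanish. If $t_2=0$ at some point, then $t_1=1=rx^{-2}$ there, which is impossible.

(ii) The convex set $V=\{Z:-\frac\pi2<\operatorname{Im}\beta(Z)<0\ \forall\beta\in\Sigma^{++}\}$ contains no singularities. Define $\mathcal T_wF$ by continuing $F$ through $V$ to $w^{-1}\mathbb T$ and composing with $w^{-1}$.

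If $s_\alpha w$ is longer than $w$, then $w^{-1}\alpha>0$. The convex set $wV\cap V_\alpha$ then meets both $\mathbb T$ and $s_\alpha\mathbb T$. So continuation through $wV$ agrees with continuation through $V_\alpha$, and $\mathcal T_{s_\alpha w}=\mathcal T_\alpha\mathcal T_w$. Now apply (i) and Lemma 2(iv), for all regular $\nu$. ∎

**Lemma 4.** *If $a$ is matched, then for all $\nu\in\mathfrak a^*_+$,*
$$b_a\varphi_\nu=E_\nu\big(c(\nu)a(\nu)\big).\tag{7}$$
*Conversely, if all the $b_a\varphi_\nu$ extend real analytically to $G/H$, then $a$ is matched.*

*Proof.* Let $E$ be a $K$-invariant real analytic function on $G/H$. Suppose that $E_v(X):=E(\exp(X)vH)$ equals $F^{\eta_v}[a'_v]$ on $\mathfrak a^+$, for some functions $a'_v$ on $W\nu$. Each $E_v$ is analytic on all of $\mathfrak a$, and $E_{s_\alpha v}=E_v\circ s_\alpha$. Lemma 3 therefore gives
$$a'_{s_\alpha v}=t_1a'_v+t_2\,(a'_v\circ s_\alpha).\tag{8}$$
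Together with (6), this proves the converse statement.

Since $t_2\ne0$, a solution of (8) on $W\nu$ is determined by its value at $\nu$. Take $E=E_\nu(c(\nu)a(\nu))$. By (F4), $a'(\nu)=a(\nu)$. If $a$ is matched, it also solves (8), so $a'=a$ on $W\nu$. Now (6) gives (7). ∎

## 5. Basic systems

We use a standard fact about a standard parabolic subgroup $W_J$. If $w$ is shortest in $wW_J$ and $s$ is a simple reflection, then
$$sw\text{ is shortest in its coset, or }sw=ws'\text{ with }s'\in W_J\text{ simple.}\tag{9}$$
In the second case $sw$ is longer than $w$.

### Existence

Fix $u$ and write $Y=Y_u$. Its stabilizer $W_Y$ is generated by the simple reflections $s_\alpha$ with $\alpha(Y)=0$. By (1), $W_Y$ fixes $u$. Let $W^Y$ be the set of shortest representatives of $W/W_Y$.

Put $\epsilon(w)=(-1)^{\sum m_\beta}$, where the sum runs over all $\beta\in\Sigma^+$ with $w\beta<0$ and $\beta(Y)$ even. Define
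$$a^u_v=\sum_{w\in W^Y,\ wu=v}\epsilon(w)\,T_we_Y.\tag{10}$$

**Proposition 5.** *The families (10) form a basic system.*

*Proof.* Let $T_\alpha$ act on families by $(T_\alpha a)_{s_\alpha v}=T_\alpha a_v$, which is allowed by Lemma 2(iv). The matched families are the common fixed vectors. Let $y_w$ be the family whose only entry is $T_we_Y$, in position $wu$. Then $a^u=\sum_{w\in W^Y}\epsilon(w)y_w$.

Fix a simple root $\alpha$. If $s_\alpha w\notin W^Y$, then $s_\alpha w=ws_{\alpha'}$ with $\alpha'(Y)=0$. Since $T_{\alpha'}e_Y=e_Y$ and $s_{\alpha'}u=u$, Lemma 3(ii) gives $T_\alpha y_w=y_w$.

The remaining terms come in pairs $w,s_\alpha w$, with $s_\alpha w$ the longer. The new inversions are the positive multiples of $w^{-1}\alpha$. So $\epsilon(s_\alpha w)=q\epsilon(w)$, with $q=\pm1$ as in Lemma 2(iii), and the pair contributes $\epsilon(w)(y_w+qT_\alpha y_w)$.

By (1), $q=1$ whenever $s_\alpha wu\ne wu$. Hence $T_\alpha^2y_w=(1-q)T_\alpha y_w+qy_w$ holds as an identity of families. It follows that $y_w+qT_\alpha y_w$ is fixed by $T_\alpha$. Thus $a^u$ is matched.

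For such a pair, $\alpha(wY)>0$. By Lemma 2(ii), (iv) and induction on length, $T_we_Y$ is a unimodular multiple of $e_{wY}$ plus terms whose exponents lie in $P_u$ and have length less than $|Y|$. So $e_Y$ arises only from $w=1$, with coefficient $1$ and in position $u$. ∎

### The determinant and the inverse

From now on, fix any basic system. We use two elementary facts about $\mathcal R$.

- **(R1)** A quotient of elements of $\mathcal R$ without poles lies in $\mathcal R$. Indeed, $\mathcal R$ is the coordinate ring of a complex torus.
- **(R2)** An element of $\mathcal R$ that is bounded on every ray in $\mathfrak a^*_+$ is bounded on $\overline{\mathfrak a^*_+}$. Indeed, generic rays show that each of its exponents is nonpositive on the chamber.

Put $\widetilde B=B\operatorname{diag}(e_{-Y_u})$. On $P_u$, each $\nu\in\mathfrak a_+^*$ attains its maximum only at $Y_u$. Therefore
$$\widetilde B\text{ is bounded on }\mathfrak a_+^*,\qquad \widetilde B(t\nu)\to\mathrm{Id}\ \text{ as }t\to\infty\quad(\nu\in\mathfrak a^*_+).\tag{11}$$

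**Lemma 6.** *For each simple $\alpha$ there are a constant orthogonal matrix $O_\alpha$ and a diagonal matrix $\Delta_\alpha(x)$ with these properties. The diagonal entries of $\Delta_\alpha$ lie in $\{1,x\pm px^{-1}\}$, and $\det\Delta_\alpha=d_\alpha$. For every matched $a$, the entries of $\Delta_\alpha^{-1}O_\alpha a$ are $s_\alpha$-invariant elements of $\mathcal R$.*

*Proof.* Suppose that $\alpha$ is even on $\eta_v$. Write $a_v=h_0+h_1(x^2+p)$ with $s_\alpha$-invariant $h_0,h_1\in\mathcal R$. By (1), $T_\alpha a_v=a_v$, and (4) forces $h_1=0$.

An exponential polynomial whose exponents are odd under $\alpha$ has the form
$$h_+(x+px^{-1})+h_-(x-px^{-1})$$
with invariant $h_\pm\in\mathcal R$. Since $(T-1)(x-px^{-1})=2(rx^{-1}-x)\ne0$, a fixed vector of $T_\alpha$ has $h_-=0$. This handles odd $v$ when $2\alpha\in\Sigma$.

If $2\alpha\notin\Sigma$, the odd $v$ come in pairs $v\neq s_\alpha v$, and $T(x-px^{-1})=-(x-px^{-1})$. The element $(a_v\pm a_{s_\alpha v})/\sqrt2$ has $T_\alpha$-eigenvalue $\pm1$, so it is $x\pm px^{-1}$ times an invariant. These combinations define $O_\alpha$. ∎

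Put $B_\alpha=\Delta_\alpha^{-1}O_\alpha B$. Its $s_\alpha$-invariance gives
$$B(s_\alpha\nu)=S_\alpha(\nu)B(\nu),\qquad S_\alpha=O_\alpha^{-1}\Delta_\alpha(x^{-1})\Delta_\alpha(x)^{-1}O_\alpha.\tag{12}$$
For real regular $\nu$ the matrix $S_\alpha$ is unitary, since $|x^{-1}\pm px|=|x\pm px^{-1}|$. Below, a *$\beta$-hyperplane* is a set $\{\nu_\beta=\text{const}\}$ in $\mathfrak a_{\mathbb C}^*$.

**Proof of Theorem 1(a).** Let $R=\det B/\prod_\beta d_\beta$. A simple reflection $s_\alpha$ permutes $\Sigma^{++}\setminus\{\alpha\}$ and preserves the numbers $N_\beta$ and $m_\beta$. Hence
$$R=\pm\det B_\alpha\Big/\prod_{\beta\ne\alpha}d_\beta$$
is $s_\alpha$-invariant and has no pole along any $\alpha$-hyperplane. Every indivisible root is conjugate to a simple root, so $R$ has no poles. Thus $R\in\mathcal R^W$.

Next,
$$\sum_uY_u=\tfrac12\sum_{\beta\in\Sigma^{++}}N_\beta\,\beta^\vee,$$
because each simple $\alpha$ takes the value $N_\alpha$ on both sides. The leading term of $d_\beta$ is $x_\beta^{N_\beta}$. So (11) shows that $R\to1$ along every ray in $\mathfrak a_+^*$. By (R2) and invariance, $R$ is bounded on $\mathfrak a^*$. It is therefore constant, and $R=1$. ∎

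**Proof of Theorem 1(f).** By Lemma 4, $a$ is matched. For each simple $\alpha$, the vector $B^{-1}a=B_\alpha^{-1}(\Delta_\alpha^{-1}O_\alpha a)$ is $s_\alpha$-invariant. It has no pole along an $\alpha$-hyperplane, since $\det B_\alpha=\pm\prod_{\beta\ne\alpha}d_\beta$. As above, its entries lie in $\mathcal R^W$. Uniqueness follows from (a). ∎

**Lemma 7.** *On $\mathfrak a_+^*$,*
$$|(B(\nu)^{-1})_{uv}|\le Ce^{-\pi\nu(Y_u)/2}\prod_{\beta\in\Sigma^{++}}\min(1,\nu_\beta)^{-1}.$$

*Proof.* Put $\delta_\beta=1-p_\beta^2x_\beta^{-4}$. We claim that $\delta_\beta B^{-1}$ has no pole along any $\beta$-hyperplane. For simple $\beta$ this follows from $B^{-1}=B_\beta^{-1}\Delta_\beta^{-1}O_\beta$.

Otherwise, choose a simple $\alpha$ such that $\beta'=s_\alpha\beta$ has smaller height. By (12),
$$\delta_\beta(\nu)B(\nu)^{-1}=\delta_{\beta'}(s_\alpha\nu)B(s_\alpha\nu)^{-1}S_\alpha(\nu).$$
The matrix $S_\alpha$ has poles only along $\alpha$-hyperplanes, so the claim follows by induction.

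By (R1), $e_{Y_u}(B^{-1})_{uv}\prod_\beta\delta_\beta$ lies in $\mathcal R$. By (11) and (R2), it is bounded on the chamber. Finally, $|\delta_\beta|\ge1-e^{-2\pi\nu_\beta}$. ∎

## 6. Proof of Theorem 1(b)–(e)

**(b)** By (a), $h\mapsto Bh$ is a unitary map from the space of admissible $h$ onto $(\int^\oplus\pi_\nu\,d\mu)^N$, and it commutes with $G$. So this space is complete, the transforms of $\mathcal D^N$ are dense in it, and it is generated by its $K$-fixed vectors.

Combining (5) with Lemma 7 gives
$$|(B^{-1})_{uv}|\,|c(\nu)|^{-1}\le C(1+|\nu|)^ne^{-\pi\nu(Y_u)/2}.\tag{13}$$
On the chamber, $\nu(Y_u)\ge\delta|\nu|$ for some $\delta>0$, because $0\in\operatorname{int}P_u$. By Cauchy–Schwarz, for each $j$ there are $C,j'$ such that
$$\int(1+|\nu|)^je^{\tau\pi\nu(Y_u)/2}\|h_u(\nu)\|\,d\mu\le C(1-\tau)^{-j'}\|f\|\qquad(0\le\tau<1).\tag{14}$$

By (F2), on a compact subset of $\Xi_u$ the kernel in (2) is bounded by $Ce^{\tau\pi\nu(Y_u)/2}$ for some $\tau<1$. So $f_u$ is holomorphic on $\Xi_u$ and locally bounded by $C\|f\|$.

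To see that $f$ determines $h$, apply to $f_u$ the invariant differential operator with eigenvalue $\prod_\beta\nu_\beta^2$. By Lemma 7 its transform $\prod_\beta\nu_\beta^2\,h_u$ is square integrable for $\mu$. Hence $f_u=0$ implies $h_u=0$, by (F1).

Let $\mathbf 1_u$ be the $u$-th unit vector. The functional $f\mapsto f_u(o)=\iint h_u\,dk\,d\mu$ is represented by the element with transform $(B^*B)^{-1}\mathbf 1_u$, which has finite norm by (13). Translating by $g$ gives the kernel formula.

**(c)** Let $f\in(\mathcal D^K)^N$. By (7),
$$\mathbf bf=\int_{\mathfrak a_+^*}E_\nu\big(c(\nu)|c(\nu)|^{-2}B(\nu)h(\nu)\big)\,d\nu.$$
By (F4), this function is smooth and $\|\mathbf bf\|=\|f\|$. By (a), these functions are dense in $L^2(G/H)^K_{\rm mc}$.

We now pass from $K$-fixed vectors to the whole space. Let $P_K$ denote averaging over $K$, and put $E=b_u\varphi_\nu$. We claim that
$$P_KL_gE=\varphi_\nu(g^{-1}o)\,E\qquad(g\in G).\tag{15}$$
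For $D\in U(\mathfrak g)$, let $D^\natural$ be its $\operatorname{Ad}(K)$-average. It acts on $\varphi_\nu$ by the scalar $(L_D\varphi_\nu)(o)$. By Lemma 1(iii), it acts on $E$ by the same scalar. Thus
$$P_KL_DE=L_{D^\natural}E=(L_D\varphi_\nu)(o)\,E.$$
At each point of $G/H$, the two sides of (15) are therefore analytic functions of $g$ with the same Taylor series at the identity. Since $G$ is connected, (15) follows.

The spherical function itself also satisfies (15). Hence $P_KL_g\mathbf bf=\mathbf bP_KL_gf$, and so
$$\langle L_g\mathbf bf,\mathbf bf'\rangle=\langle L_gf,f'\rangle_{\mathbf H}\qquad\text{for }f,f'\in(\mathcal D^K)^N.$$
Both $\mathbf H$ and $L^2(G/H)_{\rm mc}$ are generated by their $K$-fixed vectors. Therefore $\sum L_{g_j}f_j\mapsto\sum L_{g_j}\mathbf bf_j$ extends to a unitary $G$-isomorphism $J$ between them.

For $D\in U(\mathfrak g)$ and $f\in(\mathcal D^K)^N$ we have $JL_Df=L_D\mathbf bf=\mathbf bL_Df$. By Lemma 1(iii), $J=\mathbf b$ on all of $\mathcal D^N$, and these images are smooth.

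**(d)** Let $f$ have $K$-types in a fixed finite set $\vartheta$. By Lemma 1(ii), $f_u=\sum_jL_{D_j}f_{u,j}$, where the $f_{u,j}$ are $K$-invariant and their transforms are bounded by $C(1+|\nu|)^n\|h_u(\nu)\|$.

By Lemma 1(i) and (14), each $f_{u,j}$ continues to the stated region, and hence so does $f_u$. Cauchy's estimates on balls of radius comparable to $1-\tau$ give, for some $m$,
$$|\tilde f_u(k,X+\tfrac{i\pi}2\tau Y)|\le C(1-\tau)^{-m}\|f\|$$
for $k\in K$, $Y\in P_u$ and $X$ in a compact subset of $\mathfrak a^+$.

Pair $\tilde f_u(k,X+\frac{i\pi}2\tau Y)$ with a test function on $K/M\times\mathfrak a^+$. Since $\partial_\tau=\frac{i\pi}2\partial_Y$, integration by parts shows that every $\tau$-derivative of the pairing is $O((1-\tau)^{-m}\|f\|)$. Taylor's formula of order greater than $m+1$ then shows that the limit as $\tau\uparrow1$ exists and is $O(\|f\|)$.

So both $\mathbf bf$ and the limit form of (3) are distributions that depend continuously on $f\in\mathbf H_\vartheta$. They agree on the dense subspace $\mathcal D^N\cap\mathbf H_\vartheta$, hence everywhere.

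**(e)** The space $\mathcal H_u$ is closed in $\mathbf H$. Its spectral weight $\omega_u=\sum_v|a^u_v|^2$ is positive on $\mathfrak a_+^*$, so $\mathcal H_u\cong L^2(G/K)$. The sum of the $\mathcal H_u$ is direct and contains $\mathcal D^N$.

If $N_\alpha>0$, then $\alpha$ is conjugate to a root that is odd on $Y^0$. So $(*)$ gives $|d_\alpha|\ge x_\alpha^{N_\alpha}$ for all $\alpha$, and hence $|\det\widetilde B|\ge1$. By (11), both $\widetilde B$ and $\widetilde B^{-1}$ are then bounded, so
$$\|f\|^2\asymp\sum_u\int e^{\pi\nu(Y_u)}\|h_u\|^2\,d\mu.$$
Thus $\mathbf H=\bigoplus_u\mathcal H_u$, and (c) finishes the proof. ∎

## 7. Proof of Theorem 2

Now $\Sigma$ is reduced and $W_0$ is a standard parabolic subgroup. Put
$$\mathsf m_u=\sum_{Y\in W_0w_u^{-1}Y_u}e_Y,\qquad a^u_v=\zeta_u\,T_{w_v}\mathsf m_u.$$
The sum $\mathsf m_u$ is $W_0$-invariant and has exponents in $Y^0+2\Lambda$. So $T_{\alpha'}\mathsf m_u=\mathsf m_u$ for every simple $\alpha'$ with $\alpha'(Y^0)=0$.

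*Matching.* If $s_\alpha v=v$, then (9) and Lemma 3(ii) give $T_\alpha a^u_v=a^u_v$. If $s_\alpha v\ne v$, then $w_{s_\alpha v}=s_\alpha w_v$. The root $\alpha$ is then odd on $\eta_v$, so $T_\alpha^2=1$ there, and $T_\alpha a^u_v=a^u_{s_\alpha v}$.

*Normalization.* Every step in a reduced word for $w_v$ changes the coset, so it involves only odd powers of $x$. By Lemma 2(ii), (iv), the exponents of $a^u_v$ lie in $P_u$. Those of length $|Y_u|$ form the set $w_vW_0w_u^{-1}Y_u$ and have unimodular coefficients. Since the stabilizer of $Y_u$ fixes $u$, this set contains $Y_u$ exactly when $v=u$. A suitable choice of $\zeta_u$ therefore gives a basic system. The stated formula is (3) for the trivial coset $v$.

*Norms.* By (12), $\omega_u$ is $W$-invariant. All terms of $\mathsf m_u$ are positive, so
$$\omega_u(\nu)=\omega_u(w_u^{-1}\nu)\ge\mathsf m_u(w_u^{-1}\nu)^2\ge e^{\pi\nu(Y_u)}.$$
The reverse inequality, up to a constant, holds on the chamber by (11).

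*The criterion.* Sufficiency is Theorem 1(e). Conversely, suppose that $\mathbf H=\bigoplus_u\mathcal H_u$. The open mapping theorem and the norm equivalence just proved force $\widetilde B^{-1}$ to be bounded on $\mathfrak a^*_+$.

If some root with $\alpha(Y^0)=1$ had even multiplicity, a simple root $\beta$ conjugate to it would have $N_\beta>0$ and $p_\beta^2=1$. By Theorem 1(a), $\det\widetilde B$ would tend to zero at the wall $\nu_\beta=0$. This is a contradiction. ∎

**The spaces of [GKO1].** Here $\Sigma$ has type $C_n$, and every long root is odd on every $Y_u$. So $\frac\pi2P_u$ contains the cube $\overline\Omega$, and $\Xi_u=\Xi$ for all $u$. Thus $L^2(G/H)_{\rm mc}$ is realized as a Hardy space of $\mathbb C^{2^n}$-valued functions on the crown itself.

**Example.** For $SL(3,\mathbb R)/SO(1,2)$ one has $N=3$. Let $\varepsilon_j$ be the diagonal matrix units modulo scalars, and put $y_j=e_{\varepsilon_j}$. The three $Y_u$ are $\varepsilon_1$, $\varepsilon_1-\varepsilon_3$ and $-\varepsilon_3$, and
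$$B=\begin{pmatrix}y_1&i\left(\frac{y_2}{y_3}+\frac{y_3}{y_2}\right)&-y_1^{-1}\\[2pt] iy_2&\frac{y_1}{y_3}-\frac{y_3}{y_1}&iy_2^{-1}\\[2pt] -y_3&i\left(\frac{y_1}{y_2}+\frac{y_2}{y_1}\right)&y_3^{-1}\end{pmatrix},\qquad \det B=\prod_{j<k}\Big(\frac{y_j}{y_k}+\frac{y_k}{y_j}\Big).$$
The outer columns are the known Hardy space and its opposite. The middle column supplies the missing multiplicity. Up to a constant, its boundary map is the difference of the values on the two sheets $Y=\pm(\varepsilon_2-\varepsilon_3)$.

## References

- **[BS1]** E. van den Ban, H. Schlichtkrull, *Expansions for Eisenstein integrals on semisimple symmetric spaces*, Ark. Mat. 35 (1997), 59–86.
- **[BS2]** E. van den Ban, H. Schlichtkrull, *The most continuous part of the Plancherel decomposition for a reductive symmetric space*, Ann. of Math. 145 (1997), 267–364.
- **[BS3]** E. van den Ban, H. Schlichtkrull, *The Plancherel decomposition for a reductive symmetric space I*, Invent. Math. 161 (2005), 453–566.
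- **[GK]** S. Gindikin, B. Krötz, *Invariant Stein domains in Stein symmetric spaces and a nonlinear complex convexity theorem*, IMRN (2002), 959–971.
- **[GKO1]** S. Gindikin, B. Krötz, G. Ólafsson, *Hardy spaces for non-compactly causal symmetric spaces and the most continuous spectrum*, Math. Ann. 327 (2003); arXiv:math/0111172.
- **[GKO2]** S. Gindikin, B. Krötz, G. Ólafsson, *Holomorphic $H$-spherical distribution vectors in principal series representations*, Invent. Math. 158 (2004); arXiv:math/0304175.
- **[GKO3]** S. Gindikin, B. Krötz, G. Ólafsson, *Holomorphic horospherical transform on non-compactly causal spaces*, IMRN (2006); arXiv:math/0601728.
- **[He1]** S. Helgason, *Groups and Geometric Analysis*, Academic Press, 1984.
- **[He2]** S. Helgason, *Geometric Analysis on Symmetric Spaces*, AMS, 1994.
- **[HO]** G. Heckman, E. Opdam, *Root systems and hypergeometric functions I*, Compositio Math. 64 (1987).
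- **[Hö]** L. Hörmander, *The Analysis of Linear Partial Differential Operators II*, Springer, 1983.
- **[HS]** G. Heckman, H. Schlichtkrull, *Harmonic Analysis and Special Functions on Symmetric Spaces*, Academic Press, 1994.
- **[Ko]** T. Koornwinder, *Jacobi functions and analysis on noncompact semisimple Lie groups*, in *Special Functions: Group Theoretical Aspects and Applications*, Reidel, 1984, 1–85.
- **[KO]** B. Krötz, E. Opdam, *Analysis on the crown domain*, Geom. Funct. Anal. 18 (2008); arXiv:math/0606213.
- **[Op]** E. Opdam, *Harmonic analysis for certain representations of graded Hecke algebras*, Acta Math. 175 (1995), 75–121.
- **[OS]** T. Oshima, J. Sekiguchi, *Eigenspaces of invariant differential operators on an affine symmetric space*, Invent. Math. 57 (1980), 1–81.
- **[St]** R. Steinberg, *On a theorem of Pittie*, Topology 14 (1975), 173–177.
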